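\documentclass[11pt]{amsart}
\usepackage{amssymb, enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}

\title[Adjoining a cube root]{Adjoining a cube root to an amenable dense subgroup of a compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short elementary proof of a theorem of Mimura. For each countable residually finite group $H$, there are elements $w$ and $u$ in a product $K$ of finite wreath products such that $\langle w,u^3\rangle$ is amenable and dense in $K$, while $\langle w,u\rangle$ contains a copy of $H$. We take $w$ to be a shift and $u$ to satisfy $u^6=e$, in such a way that cubing $u$ erases everything that depends on $H$. As a result, one choice of $K$, $w$ and $u^3$ serves for all $H$.
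\end{abstract}

\maketitle

\section{Introduction}

This paper gives a direct proof of an embedding theorem of Mimura \cite{Mimura} for dense subgroups of compact groups. The theorem involves two ways of approximating a group by finite groups.

\begin{definition}\label{def:LEF}
\begin{enumerate}[$(1)$]
\item A group is \textit{RF} (residually finite) if it embeds into a direct product of finite groups.
\item A group $G$ with a finite generating tuple $S$ is \textit{LEF} (locally embeddable into finite groups \cite{VershikGordon}) if $(G;S)$ is a limit of finite marked groups $(G_m;S_m)$. This means that, for each group word $\omega$, the equivalence
\[
\omega(S_m)=e\iff\omega(S)=e
\]
holds for all sufficiently large $m$.
\end{enumerate}
\end{definition}

Lubotzky and Weiss \cite[Conjecture~5.4]{LubotzkyWeiss} conjectured that no infinite compact group has two finitely generated dense subgroups of which one is amenable and the other has property $(\mathrm{T})$. Counterexamples were found by Ershov and Jaikin-Zapirain and by Kassabov \cite[Subsection~6.3]{EJZ}. Mimura then asked how far apart two finitely generated dense subgroups can be. He showed that one may be amenable while the other contains any prescribed countable RF group, even when their generating pairs are $(w,u^3)$ and $(w,u)$. For later developments, see \cite{MimuraLW} and \cite{KionkeSchesler}.

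We write $\N=\{0,1,2,\ldots\}$ and $[n]=\{1,\ldots,n\}$. Products of finite groups carry the product topology, and $\langle\,\cdot\,\rangle$ denotes the subgroup generated algebraically. As in \cite{Mimura}, a \textit{locally-finite-lift} of $G$ is a group that maps onto $G$ with locally finite kernel.

\begin{mthm}[Main theorem]\label{thm:main}
Let $l_m=m+5$. There are primes $p_0<p_1<\cdots$ and elements $w,t$ of
\[
K=\prod_{m\in\N}\bigl(\Alt([l_m])\wr(\Z/p_m\Z)\bigr)
\]
with the following properties.
\begin{enumerate}[$(1)$]
\item The group $\Lambda_1=\langle w,t\rangle$ is a locally-finite-lift of $\Z$.
\item The group $\Lambda_1$ is dense in $K$.
\item For every finitely generated LEF group $G$ and every countable RF group $H$, there is $u\in K$ with $u^3=t$ such that $\Lambda_2=\langle w,u\rangle$ contains a copy of $H$ and a copy of a locally-finite-lift of $G$. Since $\Lambda_2\geqslant\Lambda_1$, this group is also dense in $K$.
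\end{enumerate}
\end{mthm}

\begin{remark}
Theorem~\ref{thm:main} contains all assertions of the main theorem of \cite{Mimura}. It is slightly stronger, since $K$, $w$ and $t$ do not depend on $G$ or $H$. Other compact groups that serve for all $H$ at once appear in \cite[Theorems~1.5 and 5.9]{MimuraLW}.
\end{remark}

\begin{remark}
In \cite{Mimura}, the case of a countable $H$ is reduced to the finitely generated case by Wilson's theorem \cite{Wilson} that every countable RF group embeds into a $2$-generated RF group. Here that theorem is a consequence, because $\Lambda_2$ is RF.
\end{remark}

\section{Plan of the proof and layout of the paper}

In Mimura's construction, $u$ is a shift and $w$ lies in the base of the wreath products. He first embeds $G$ into a group generated by involutions, using amalgamated free products, and encodes finite approximations of that group in alternating groups. He then applies Ore's commutator theorem, computes two limits in the space of marked groups, and obtains density from Goursat's lemma. Arranging $t=u^3$ takes a further wreath product, with dihedral groups, and a second encoding.

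The statement does not prescribe which generator is the shift, and our simplification comes from exchanging the two roles. If $w$ is the shift, then $u$ may be a product $xt$ of commuting elements with $x^3=t^2=e$. The equation $u^3=t$ is then automatic, and the two factors can be designed separately.

\begin{enumerate}
\item[\textit{Step~$1$}.] The factor $t$ lists the involutions of all the groups $\Alt([l_m])$ at widely spaced positions. The spacing makes $\Lambda_1$ a locally-finite-lift of $\Z$. Commutators of shifts of $t$ make it dense.
\item[\textit{Step~$2$}.] The factor $x$ lists elements of order dividing $3$ whose commutators generate a group containing $H$. Commutators of shifts of $x$ put $H$ into $\Lambda_2$.
\end{enumerate}

Both steps use one commutator computation, Lemma~\ref{lem:Hall}. No limit of marked groups has to be computed, and no outside theorem is needed.

Several of the ideas are borrowed. Isolating a commutator by shifting a sparsely supported function goes back to B.~H.~Neumann and H.~Neumann \cite{NeumannNeumann} and to Hall \cite{Hall}, and it was used for RF groups by Wilson \cite{Wilson}. We take the version with powers of $2$ from \cite[Lemma~4.8]{Mimura}. Spreading out a support so that nearby shifts commute is the device of Bartholdi and Erschler \cite[Lemma~6.13]{BartholdiErschler} that Mimura calls the absorption trick. Proving density by capturing one finite factor after another is modelled on B.~H.~Neumann's groups \cite{Neumann}. Merging commuting elements of coprime orders into one generator is folklore.

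Section~\ref{sec:application} records the application to exactness. Section~\ref{sec:ingredients} contains three lemmas, and Section~\ref{sec:proof} deduces Theorem~\ref{thm:main} from them.

\section{Application to non-exact dense subgroups}\label{sec:application}

As in \cite[Section~3]{Mimura}, the theorem has the following consequence.

\begin{corollary}
There is $u\in K$ such that $\langle w,u^3\rangle$ is amenable, $\langle w,u\rangle$ is not exact, and both groups are dense in $K$.
\end{corollary}

\begin{proof}
Osajda \cite{Osajda} proved that there is a finitely generated RF group that is not exact. Take it as $H$ in Theorem~\ref{thm:main}. Subgroups of exact groups are exact, and locally-finite-lifts of $\Z$ are amenable.
\end{proof}

\section{Ingredients of the proof}\label{sec:ingredients}

We write $[a,b]=a^{-1}b^{-1}ab$. The $m$-th coordinate of an element $a$ of a direct product is denoted by $a^{(m)}$, and each factor is regarded as a subgroup of the product. Put
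\[
A_m=\Alt([m+5]),\qquad P=\prod_{m\in\N}A_m.
\]

\subsection{From LEF groups to RF groups}

The first lemma is standard; compare \cite[Lemma~4.6]{KassabovPak}.

\begin{lemma}\label{lem:LEF}
Every finitely generated LEF group $G$ has a finitely generated RF locally-finite-lift $\tilde G$.
\end{lemma}

\begin{proof}
Take $S$ and $(G_m;S_m)$ as in Definition~\ref{def:LEF}. Let $\tilde S$ be the tuple in $\prod_mG_m$ whose $m$-th coordinate is $S_m$, and let $\tilde G=\langle\tilde S\rangle$. A word $\omega$ satisfies $\omega(S)=e$ if and only if $\omega(\tilde S)\in\bigoplus_mG_m$. So $\omega(\tilde S)\mapsto\omega(S)$ is a well-defined epimorphism $\tilde G\to G$, and its kernel lies in the locally finite group $\bigoplus_mG_m$.
\end{proof}

\subsection{Commutators of elements of order three}

\begin{lemma}\label{lem:three}
For every countable RF group $H$, there are $x_1,x_2,\ldots\in P$ with $x_i^3=e$ such that the group $\langle[x_i,x_j]:i,j\geq1\rangle$ contains a copy of $H$.
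\end{lemma}

\begin{proof}
Embed $H$ into $\prod_{k\in\N}\Sym(Q_k)$ for some finite sets $Q_k$. Choose $m_0<m_1<\cdots$ with $m_k+5\geq2|Q_k|$, and let $\Sym(Q_k)$ act simultaneously on two disjoint copies of $Q_k$ inside $[m_k+5]$. This action is by even permutations, so we obtain
\[
H\leqslant\prod_{k\in\N}\Sym(Q_k)\leqslant P.
\]

Every permutation of a finite set is a product of two permutations with trivial square. Indeed, on a cycle identified with $\Z/n\Z$, the map $z\mapsto z+1$ is $z\mapsto-z$ followed by $z\mapsto1-z$. Applying this in each $\Sym(Q_k)$, we write every $h\in H$ as a product of two elements $b\in P$ with $b^2=e$.

Each coordinate of such a $b$ is a product of an even number of disjoint transpositions. Group them in pairs, and apply the identity
\[
(1\,2)(3\,4)=[(1\,2\,3),(1\,2\,4)]
\]
on each of the resulting disjoint $4$-element sets. This gives $b=[c,c']$, where every coordinate of $c$ and of $c'$ is a product of disjoint $3$-cycles (possibly none). Let $(x_i)$ list the countably many elements $c,c'$ obtained in this way, with repetitions allowed.
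\end{proof}

\subsection{The compact group and a Hall-type lemma}\label{subsec:Hall}

List the involutions of $A_0$, then those of $A_1$, and so on, as a single sequence $\mathbf y=(y_1,y_2,\ldots)$ in $P$. Let $n_m$ be the index of the last involution of $A_m$. Every $A_k$ contributes at least one term, so
\begin{equation}\label{eq:range}
y_i^{(m)}\neq e\quad\Longrightarrow\quad m<i\leq n_m.
\end{equation}
Fix primes $p_0<p_1<\cdots$ with $p_m>2^{n_m+1}$.

Let $B_m$ be the group of all maps $\Z/p_m\Z\to A_m$. The \textit{support} of such a map is the set where its value is not $e$; maps with disjoint supports commute. Put
\[
L_m=A_m\wr(\Z/p_m\Z)=B_m\rtimes(\Z/p_m\Z),\qquad K=\prod_{m\in\N}L_m,\qquad B=\prod_{m\in\N}B_m.
\]
Let $w\in K$ be the shift: $w^{(m)}$ is the generator of $\Z/p_m\Z\leqslant L_m$ for which
\[
(w^{-d}fw^{d})^{(m)}(z)=f^{(m)}(z+d)\qquad(f\in B,\ d\in\Z).
\]
For $a\in P$, and for a sequence $\mathbf a=(a_1,a_2,\ldots)$ in $P$, define $\iota(a)\in B$ and $\Phi(\mathbf a)\in B$ by
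\[
\iota(a)^{(m)}(0)=a^{(m)},\qquad \Phi(\mathbf a)^{(m)}(2^i)=a_i^{(m)}\quad(i\in[n_m]),
\]
all other values being $e$. The map $\iota\colon P\to B$ is an injective homomorphism.

\begin{lemma}\label{lem:Hall}
Let $m\in\N$, and let $\Lambda\leqslant K$ contain $w$, $\Phi(\mathbf a)$ and $B_k$ for all $k<m$. Then $\iota([a_i,a_j])\in\Lambda$ for all $i,j\in[n_m]$.
\end{lemma}

\begin{proof}
We may assume $i\neq j$. Put $f_i=w^{-2^i}\Phi(\mathbf a)w^{2^i}\in\Lambda\cap B$, and define $f_j$ likewise. Fix $k\geq m$. The map $f_i^{(k)}$ takes the value $a_i^{(k)}$ at $0$ and is supported in $\{2^r-2^i:r\in[n_k]\}$. The same holds with $j$ in place of $i$.

Suppose that $2^r-2^i\equiv2^s-2^j\pmod{p_k}$ with $r,s\in[n_k]$. Then $2^r+2^j=2^s+2^i$, since both sums lie strictly between $0$ and $p_k$. As $i\neq j$, uniqueness of binary expansions forces $r=i$. So the two supports can meet only at $0$.

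It follows that $[f_i,f_j]$ and $\iota([a_i,a_j])$ agree in every coordinate $k\geq m$. Hence they differ by an element of $\prod_{k<m}B_k\leqslant\Lambda$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

Keep $K$ and $w$ from Subsection~\ref{subsec:Hall}, and set
\[
t=\Phi(\mathbf y),\qquad\Lambda_1=\langle w,t\rangle.
\]
Note that $t^2=e$.

\subsection{Step 1: the amenable dense subgroup}

\begin{proof}[Proof of $(1)$]
Put $t_d=w^{-d}tw^d$ for $d\in\Z$, and fix $R\geq1$. By \eqref{eq:range}, the support of $t^{(m)}$ consists of multiples of $2^m$ between $1$ and $2^{n_m}<p_m/2$. Distinct points of it are therefore at distance at least $2^m$ in the cycle $\Z/p_m\Z$. Choose $M$ with $2^M>2R$. For $m\geq M$, the maps $t_d^{(m)}$ with $|d|\leq R$ have pairwise disjoint supports, so they commute.

Thus the image of $\langle t_d:|d|\leq R\rangle$ in $\prod_{m\geq M}B_m$ is generated by finitely many commuting involutions, and so is finite. Since $\prod_{m<M}B_m$ is finite too, the group $\langle t_d:|d|\leq R\rangle$ is finite.

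Hence the normal subgroup $N=\langle t_d:d\in\Z\rangle$ of $\Lambda_1$ is locally finite. We have $\Lambda_1=N\langle w\rangle$, and $w$ has infinite order, so $\Lambda_1/N\cong\Z$.
\end{proof}

\begin{proof}[Proof of $(2)$]
We show by induction on $m$ that
\begin{equation}\label{eq:base}
B_m\leqslant\Lambda_1\qquad\text{for all }m\in\N.
\end{equation}
Suppose that $B_k\leqslant\Lambda_1$ for all $k<m$. Lemma~\ref{lem:Hall}, with $\mathbf a=\mathbf y$, gives $\iota([y,y'])\in\Lambda_1$ for all involutions $y,y'\in A_m$. These commutators generate $A_m$, because they include all $3$-cycles: up to relabelling,
\[
[(1\,2)(4\,5),\,(2\,3)(4\,5)]
\]
is any given $3$-cycle. So $\iota(A_m)\leqslant\Lambda_1$. The conjugates of $\iota(A_m)$ by powers of $w$ generate $B_m$, which proves \eqref{eq:base}.

The image of $\Lambda_1$ in $L_0\times\cdots\times L_m$ therefore contains $B_0\times\cdots\times B_m$. The quotient by this subgroup is $\prod_{k\leq m}\Z/p_k\Z$, which is generated by the image of $w$ since the primes are distinct. So $\Lambda_1$ maps onto $L_0\times\cdots\times L_m$ for every $m$, that is, $\Lambda_1$ is dense in $K$.
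\end{proof}

\subsection{Step 2: the cube root}

\begin{proof}[Proof of $(3)$]
Take $\tilde G$ from Lemma~\ref{lem:LEF}. Apply Lemma~\ref{lem:three} to the countable RF group $\tilde G\times H$ to obtain $\mathbf x=(x_1,x_2,\ldots)$, and set
\[
x=w\,\Phi(\mathbf x)\,w^{-1},\qquad u=xt.
\]
Then $x^3=e$. The map $x^{(m)}$ is supported on the odd numbers $2^i+1$, and $t^{(m)}$ is supported on the even numbers $2^i$, where $i\in[n_m]$. All of these numbers lie strictly between $0$ and $p_m$, so the supports are disjoint. Hence $x$ and $t$ commute, and
\[
u^3=x^3t^3=t.
\]

The group $\Lambda_2=\langle w,u\rangle$ therefore contains $\Lambda_1$ and $\Phi(\mathbf x)=w^{-1}ut^{-1}w$. By \eqref{eq:base}, it contains every $B_k$. Lemma~\ref{lem:Hall}, with $\mathbf a=\mathbf x$ and $m$ arbitrarily large, gives $\iota([x_i,x_j])\in\Lambda_2$ for all $i,j\geq1$. Since $\iota$ is an injective homomorphism, $\Lambda_2$ contains a copy of $\tilde G\times H$.
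\end{proof}

This completes the proof of Theorem~\ref{thm:main}. The same construction also gives the two refinements noted in \cite[Remarks~5.5 and 5.6]{Mimura}.

\begin{remark}[The structure of $\Lambda_1$]
Let $D=\bigoplus_mB_m$, an increasing union of finite normal subgroups of $K$. By \eqref{eq:base}, we have $D\leqslant\Lambda_1\cap B=N$. For any $R$ and all large $m$, the supports of the $t_d^{(m)}$ with $|d|\leq R$ are non-empty and pairwise disjoint. So $N/D$ is an elementary abelian $2$-group with the images of the $t_d$ as a basis, and
\[
\Lambda_1/D\cong(\Z/2\Z)\wr\Z.
\]
In the terminology of \cite{Mimura}, $\Lambda_1$ is an LFNF-lift of $(\Z/2\Z)\wr\Z$.
\end{remark}

\begin{remark}[Other roots]
After a change of $K$ and $t$, the equation $u^3=t$ can be replaced by $u^n=t$ for any fixed $n\geq2$; the range noted in \cite{Mimura} is $n\geq3$.

Choose primes $q\mid n$ and $r\nmid n$, and take $l_m=m+\max\{5,q,r\}$ and $A_m=\Alt([l_m])$. The elements of order $r$ generate the non-abelian simple group $A_m$, so they do not all commute. Their commutators thus generate a non-trivial normal subgroup, which is $A_m$. The same holds for $q$. Let $\mathbf y$ list the elements of order $r$ instead of the involutions. The proofs of $(1)$ and $(2)$ then go through as before.

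In Lemma~\ref{lem:three}, use $|A_0|$ copies of $Q_k$ instead of two, choosing $m_k$ large enough, and fix an involution $\sigma\in A_0$. Each coordinate of $b$ is now a product of $\nu|A_0|$ disjoint transpositions for some $\nu\geq0$. This is the cycle type of $\sigma$ acting by translation on $2\nu$ copies of $A_0$. As $A_0$ is perfect, it acts by even permutations, so $b=\varphi(\sigma)$ for some homomorphism $\varphi\colon A_0\to P$. Hence $b$ is a product of commutators of elements with trivial $q$-th power, and the lemma holds with $x_i^q=e$. Finally, take $u=xt^j$ with $jn\equiv1\pmod r$.
\end{remark}

\end{document}
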